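\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\free}{\mathrm{Free}}
\newcommand{\acts}{\curvearrowright}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{An equivariant Borel Ehrenpreis--Malgrange theorem}
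\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which partial differential operators with constant coefficients have a Borel right inverse that is defined on all non-periodic smooth functions and commutes with translations. Such an inverse exists if and only if no non-constant factor of the symbol has a principal part proportional to a product of real linear forms. For a matrix of operators, the same criterion applies to the greatest common divisor of the maximal minors. In particular, the wave, Klein--Gordon, Schr\"odinger and Dirac equations can be solved equivariantly exactly when there are at least two space variables. The positive part rests on a Runge theorem for sparse multi-scale configurations, which does not use unique continuation. The negative part combines Gevrey fundamental solutions with a Baire category argument.
\end{abstract}

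\tableofcontents

\section{Introduction}

\subsection{Equivariant analysis and linear PDE}

Equivariant analysis asks which constructions of classical analysis can be carried out measurably when space has no preferred origin. The first result of this kind is Weiss's theorem~\cite{Weiss} on measurable entire functions. It was extended to several variables by Gl\"ucksam and Weiss~\cite{GW} and refined by Duckworth and Slutsky~\cite{DS}.

Slutsky, Sodin and Wennman~\cite{SSW} (see also~\cite{SSW2}) turned from the existence of functions to the solution of equations, and from ergodic theory to the more demanding setting of Borel dynamics. They showed that \(\bar\partial\), the Laplacian, and the heat operator in at least two space variables have Borel equivariant right inverses on the non-periodic smooth functions. They also observed that the Lax--Malgrange theorem extends their argument to other elliptic operators.

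The classical fact behind these results is the Ehrenpreis--Malgrange theorem: every non-zero operator with constant coefficients maps \(C^\infty(\Rd)\) onto itself. One would like to know for which operators this survives the loss of the origin. The method of~\cite{SSW} needs a Runge theorem for the disconnected sets occurring in a Borel toast. For non-elliptic operators, geometric Runge theorems are available for special classes~\cite{Jones,Kalmes,CK}, but not in general. In this paper we answer the question for all operators. The answer may be viewed as an equivariant counterpart of the description, by Meise, Taylor and Vogt~\cite{MTV}, of the operators with a continuous linear right inverse.

\subsection{The Klein--Gordon equation}

The operator \(\partial_t^2-\Delta+1\) illustrates both parts of the answer. With one space variable it is hyperbolic in every non-characteristic direction, so a bound for a solution can be carried both forward in time and sideways. By the Baire category theorem, a Borel solution over a minimal flow is, on a generic orbit, bounded on a family of discs that blocks every light ray. We show that such a bound spreads to the region surrounding any isolated bump of the right-hand side. This is impossible if the bumps are arbitrarily large.

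With more space variables, the cone of complex characteristics is curved. Near a suitable non-real point of this cone the equation resembles a Cauchy--Riemann equation with parameters. This gives a weak substitute for analytic continuation, valid in a narrow cone of frequencies. Since the symbol is irreducible, a narrow cone turns out to be enough.

\section{Our results}

\subsection{The main theorem}

Let \(C^\infty=C^\infty(\Rd,\C)\), with the action \((y\cdot f)(x)=f(x+y)\), and let \(\free(C^\infty)\) be the set of functions without non-zero periods. For \(P\in\C[\zeta_1,\dots,\zeta_d]\) we use the convention \(P(\partial)e^{\zeta\cdot x}=P(\zeta)e^{\zeta\cdot x}\).

\begin{definition}
A polynomial of degree \(m\ge1\) is \emph{split} if its homogeneous part of degree \(m\) has the form \(c\prod_{j=1}^m(a_j\cdot\zeta)\) with \(c\in\C\) and \(a_1,\dots,a_m\in\Rd\).
\end{definition}

\begin{theorem}\label{thm:main}
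For \(P\in\C[\zeta_1,\dots,\zeta_d]\) the following are equivalent.
\begin{enumerate}
\item There is a Borel equivariant map \(\psi:\free(C^\infty)\to C^\infty\) such that \(P(\partial)\psi(f)=f\) for all \(f\).
\item For every free Borel action \(\Rd\acts X\) on a standard Borel space and every Borel equivariant \(\varphi:X\to C^\infty\), there is a Borel equivariant \(\psi:X\to C^\infty\) with \(P(\partial)\circ\psi=\varphi\).
\item No split polynomial divides \(P\).
\end{enumerate}
\end{theorem}

The same criterion governs systems.

\begin{theorem}\label{thm:systems}
Let \(\mathbf P\) be an \(N\times N'\) matrix of polynomials. The map \(\mathbf P(\partial):(C^\infty)^{N'}\to(C^\infty)^N\) has a Borel equivariant right inverse on \(\free((C^\infty)^N)\) if and only if no split polynomial divides all \(N\times N\) minors of \(\mathbf P\).
\end{theorem}

Theorem~\ref{thm:systems} concerns solvability for all right-hand sides. We do not treat overdetermined systems with data restricted by compatibility conditions.

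\subsection{Applications of the main theorem}

\begin{enumerate}
\item A second-order operator with real principal part has an equivariant inverse if and only if its quadratic form has rank at least three, or is semidefinite of rank two.
\item The wave, Klein--Gordon, Schr\"odinger and heat operators on \(\R^{1+n}\) have equivariant inverses if and only if \(n\ge2\). In particular, the restriction on the dimension in the theorem of~\cite{SSW} on the heat equation is necessary. The same holds for the Dirac operator, whose determinant is a power of the Klein--Gordon symbol.
\item The linearized KP operators \(\partial_x(\partial_t+\partial_x^3)\pm\partial_y^2\) have no equivariant inverses, although there are two space variables.
\item The principal part alone does not decide the matter. For \(d\ge2\), the operator \(\partial_1\Delta\) has no equivariant inverse, while \(\partial_1\Delta+1\), whose symbol is irreducible, has one.
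\end{enumerate}

\subsection{Outline of the proof}

For the positive part we may assume that \(P\) is irreducible. We construct Borel systems of flat walls at rapidly growing scales and divide the orbits into two classes (Section~\ref{sec:liftings}). Orbits of the first class eventually keep away from the walls. They are exhausted by cells of grids, and cells of a grid can be separated by hyperplanes (Section~\ref{sec:branch}). Grids were used in the same way in~\cite{GW}.

Orbits of the second class approach the walls at infinitely many scales. In the Borel setting they cannot be discarded. We exhaust them by small boxes placed along the walls, and prove a Runge theorem for such configurations (Section~\ref{sec:sparse}). Its proof descends through the scales, keeping track of an identity between Laplace transforms in a cone of frequencies (Section~\ref{sec:sources}). Passing around a box narrows this cone by a fixed factor, which we could not afford at every scale. However, boxes placed along flat walls can always be approached at a corner of the configuration, and at a corner the cone regains its full width.

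The negative part is proved in Section~\ref{sec:lack}, which can be read independently.

\subsection*{Frequently used notation}

In Sections~\ref{sec:prelim}--\ref{sec:sparse}, \(P\) is irreducible and not split, so that \(d\ge2\). We write \(V\subset\C^d\) for its zero set and \(H\subset C^\infty\) for the kernel of \(P(\partial)\). The Laplace transform of a compactly supported distribution \(\mu\) is \(\hat\mu(\zeta)=\mu(e^{\zeta\cdot x})\). Orbits of a free action are treated as affine copies of \(\Rd\).

\section{Preliminaries}\label{sec:prelim}

\subsection{Independent families}

A compactly supported distribution \(\mu\) is \emph{null} if it annihilates \(H\). This is equivalent to \(\hat\mu|_V=0\). Indeed, in the latter case \(\hat\mu/P\) is entire, so \(\mu=P(-\partial)\mu'\) with \(\mu'\) compactly supported~\cite[Thm.~7.3.2]{H1}. Since \(V\) is irreducible, it is enough that \(\hat\mu\) vanish on a non-empty open subset of \(V\).

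\begin{definition}
Compact sets \(Q_1,\dots,Q_j\subset\Rd\) are \emph{independent} if they have neighborhoods \(U_i\) with the following property: if \(\mu_i\in C_c^\infty(U_i)\) and \(\sum\mu_i\) is null, then every \(\mu_i\) is null.
\end{definition}

Put \(\|h\|_{k,Q}=\max_{|\alpha|\le k}\max_Q|\partial^\alpha h|\).

\begin{lemma}\label{lem:runge}
Let \(Q_1,\dots,Q_j\) be independent and \(h_1,\dots,h_j\in H\). For all \(k\) and \(\epsilon>0\) there is \(h\in H\) with \(\|h-h_i\|_{k,Q_i}<\epsilon\) for every \(i\).
\end{lemma}

\begin{proof}
Otherwise the Hahn--Banach theorem gives distributions \(\mu_i\) supported in \(Q_i\) such that \(\sum\mu_i\) is null and \(\sum\mu_i(h_i)\ne0\). Take a mollifier \(\chi\) with small support and \(\hat\chi|_V\not\equiv0\). By independence, every \(\mu_i*\chi\) is null. Hence so is every \(\mu_i\), a contradiction.
\end{proof}

\subsection{Nets and toasts}

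Let \(\Rd\acts X\) be a free Borel action. For every norm on \(\Rd\) there is a Borel subset of \(X\) that is \(1\)-separated and \(2\)-dense in each orbit. We call it a \emph{net} for this norm. To obtain one, take a \(1\)-separated Borel set meeting every orbit~\cite{K92}, enumerate its rational translates, and add from each in turn the points at distance greater than \(1\) from those already chosen.

\begin{definition}\label{def:toast}
A \emph{\(P\)-toast} consists of the following Borel data. For each \(k\) there is a set \(\mathcal C_k\subset X\), locally finite in every orbit, and there are compact sets \(Q_k(c)\subset\Rd\), \(c\in\mathcal C_k\). The \emph{regions} \(Q_k(c)\cdot c\) of generation \(k\) are pairwise disjoint. In each region of generation \(k+1\), finitely many regions of generation \(k\) contained in it are designated as its \emph{children}. We require that:
\begin{enumerate}
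\item the children of any region are independent;
\item for every \(x\in X\), every compact \(Q\subset\Rd\) and all large \(k\), the set \(Q\cdot x\) lies in a region of generation \(k\) which is a child.
\end{enumerate}
\end{definition}

The next lemma is the inductive construction of~\cite{SSW}, with approximation required only for the families that actually occur.

\begin{lemma}\label{lem:gluing}
If \(X\) has a \(P\)-toast, then every Borel equivariant \(\varphi:X\to C^\infty\) has a Borel equivariant lifting through \(P(\partial)\).
\end{lemma}

\begin{proof}
The map \(P(\partial)\) is onto~\cite[Sec.~10.6]{H2}, so by~\cite[12.17]{K} there is a Borel map \(u:X\to C^\infty\) with \(P(\partial)u=\varphi\). Fix a dense sequence in \(H\). We define Borel solutions \(u_k\) on \(\mathcal C_k\), starting with \(u_1=u\). Let the children of the region of \(c\in\mathcal C_{k+1}\) correspond to the points \(c_i=y_i\cdot c\). The functions \(h_i=(-y_i)\cdot u_k(c_i)-u(c)\) lie in \(H\). Put \(u_{k+1}(c)=u(c)+h\), where \(h\) is the first term of the dense sequence with \(\|h-h_i\|_{k,y_i+Q_k(c_i)}<2^{-k}\) for all \(i\). It exists by Lemma~\ref{lem:runge}.

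For \(x=y\cdot c\) in the region of \(c\in\mathcal C_k\), let \(\psi_k(x)=y\cdot u_k(c)\). Given \(x\) and a compact \(Q\ni0\), for large \(k\) we have \(\|\psi_{k+1}(x)-\psi_k(x)\|_{k,Q}<2^{-k}\), and \(\psi_k(y\cdot x)=y\cdot\psi_k(x)\) for \(y\in Q\). So \(\psi=\lim\psi_k\) is the required lifting.
\end{proof}

\section{A branch of the characteristic variety}\label{sec:branch}

\subsection{Adapted coordinates}

We use linear coordinates \(x=(z,t)\in\C\times\R^{d-2}\), and the dual coordinates \((\kappa,\eta,\sigma)\) defined by
\[
\zeta\cdot x=\kappa z+\eta\bar z+\sigma\cdot t .
\]
The vectors \(t\) and \(\sigma\) are measured in the maximum norm. If \(d=2\), they are absent.

\begin{lemma}\label{lem:coordinates}
The coordinates can be chosen so that the following holds on the cone \(|\sigma|<4|\kappa|\), for some \(c>0\) and \(q\ge1\). For large \(|\kappa|\), the polynomial \(P(\kappa,\cdot,\sigma)\) has exactly \(q\) roots \(\eta_1,\dots,\eta_q\) in the disc \(|\eta|<c|\kappa|\), and none on its boundary. Moreover,
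\[
\eta_j=\eta_0(\kappa,\sigma)+o(|\kappa|),
\]
where \(\eta_0\) is holomorphic, \(\eta_0(\kappa,0)=0\), and \(\eta_0\) is \(\frac1{100}\)-Lipschitz in \(\sigma\).

Every real linear form in some neighborhood \(\mathcal N\) of \(\Re z\) is the real part of the first coordinate of another such system.
\end{lemma}

\begin{proof}
The principal part \(P_m\) has an irreducible factor \(R\) that is not proportional to a real linear form. Let \(\omega(s)\) be a holomorphic parametrization of a small smooth piece of \(\{R=0\}\) that avoids the other components of \(\{P_m=0\}\). Suppose that \(\nabla R(\omega(s))\cdot\overline{\omega(s)}\equiv0\). By polarization, \(\nabla R(\omega(s))\cdot\overline{\omega(s')}=0\) for all \(s,s'\). Then \(R\) is proportional to \(\bar a\cdot\zeta\), where \(a=\nabla R(\omega(s))\). Thus \(a\) is proportional to \(\bar a\), contrary to the choice of \(R\).

So the piece contains a point \(\omega\) with \(\nabla R(\omega)\cdot\bar\omega\ne0\). As \(\nabla R(\omega)\cdot\omega=0\), the vectors \(\omega\) and \(\bar\omega\) are independent, and we may take \(z=\omega\cdot x\). Then \(\partial_\eta R(1,0,0)\neq0\), so in a conic neighborhood of \(\omega\) the set \(\{P_m=0\}\) is the graph of a homogeneous function \(\eta_0\). Rouch\'e's theorem gives the statement about the roots. Rescaling \(t\) gives the required aperture and Lipschitz constant.

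The conditions on \(\omega\) are open in \(\{R=0\}\). The tangent hyperplane at \(\omega\) differs from its conjugate, so \(\Re\) maps it onto \(\Rd\). This proves the last assertion.
\end{proof}

For \(0\le l<q\) and \(\mu\in C_c^\infty\), put
\[
F_\mu(\kappa,\sigma)=F^l_\mu(\kappa,\sigma)=\sum_{j=1}^q\eta_j^l\,\hat\mu(\kappa,\eta_j,\sigma).
\]
This function is holomorphic, and it vanishes if \(\mu\) is null. Conversely,
\begin{equation}\label{eq:unique}
\text{if } F^l_\mu(\cdot,i\tau)\equiv0 \text{ for all } l \text{ and all }\tau\in\R^{d-2}, \text{ then }\mu\text{ is null.}
\end{equation}
Indeed, all \(F^l_\mu\) then vanish identically. By Vandermonde's formula \(\hat\mu\) vanishes at all the roots \(\eta_j\), hence on an open subset of \(V\).

\subsection{Separation by hyperplanes}

We recall P\'olya's theorem~\cite[Ch.~5]{Boas}. Let \(Q\subset\C\) be compact and convex, and let \(\Phi\) be entire with \(|\Phi(\xi)|\le C\max_{w\in Q}|e^{\xi w}|\). Then \(B(v)=\int_0^\infty\Phi(\xi)e^{-\xi v}d\xi\) extends holomorphically to \(\C\setminus Q\), and \(\Phi(\xi)=\frac1{2\pi i}\oint B(v)e^{\xi v}dv\) over any contour surrounding \(Q\).

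\begin{lemma}\label{lem:polya}
Let \(F\) be holomorphic and of exponential type in \(|\xi|\ge a\). If \(B(v)=\int_a^\infty F(\xi)e^{-\xi v}d\xi\) extends to an entire function, then \(F=0\).
\end{lemma}

\begin{proof}
Rotating the ray of integration continues \(B\) around a large circle. A full turn changes it by \(\pm\oint_{|\xi|=a}F(\xi)e^{-\xi v}d\xi\). This integral therefore vanishes for all \(v\), so \(F\) extends to an entire function. P\'olya's formula gives \(F=0\).
\end{proof}

The following lemma is close to John's theorem~\cite{John} on compactly supported Cauchy data.

\begin{lemma}\label{lem:hyperplane}
Let \(\mu_1,\mu_2\in C_c^\infty\) have supports strictly separated by a level set of a form in \(\mathcal N\). If \(\mu_1+\mu_2\) is null, then so are \(\mu_1\) and \(\mu_2\).
\end{lemma}

\begin{proof}
We may assume that \(\Re z<0\) on \(\supp\mu_1\) and \(\Re z>0\) on \(\supp\mu_2\). Fix \(l\) and \(\tau\). The function \(F=F_{\mu_1}(\cdot,i\tau)=-F_{\mu_2}(\cdot,i\tau)\) decays exponentially along both real half-axes. So its transform \(B\) is holomorphic for \(\Re v>-\epsilon\). The integral along the upper half of the circle \(|\xi|=a\), followed by the negative half-axis, is holomorphic for \(\Re v<\epsilon\). The two integrals agree when \(iv\) is large and positive, by the Phragm\'en--Lindel\"of theorem in the two upper quadrants. Thus \(B\) is entire, and we apply Lemma~\ref{lem:polya} and~\eqref{eq:unique}.
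\end{proof}

\section{Sources and their relations}\label{sec:sources}

If \(\sum\mu_x\) is null, then \(\sum F_{\mu_x}=0\). This section shows how to localize such an identity. The terms far from a given point are replaced by artificial terms of controlled size.

\subsection{Definitions}

Let \(\lambda\) be a large parameter. We consider functions of \(\lambda\), of \(\kappa\) with \(|\kappa|\ge\lambda/2\), and of \(\tau\in\R^{d-2}\) with \(|\tau|\le b\lambda\), where \(\frac12\le b\le1\). They are continuous in \((\kappa,\tau)\) and holomorphic in \(\kappa\). The sign \(\lesssim\) hides a factor \(C\lambda^C\). This factor is independent of \(\kappa\) and \(\tau\), but it may depend on the configuration and on the number of terms. In explicit estimates, \(C\) denotes absolute constants.

Write \(\eta_0=\eta_0(\kappa,i\tau)\), so that \(|\eta_0|\le\lambda/100\), and let \(\phi(z)=\kappa z+\eta_0\bar z\). A \emph{frame} is a pair \((p,n)\in\C^2\) with \(|n|=1\). It defines the coordinates
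\[
w=\bar n(z-p),\qquad \xi=n\kappa-\bar n\eta_0,
\]
in which
\begin{equation}\label{eq:phase}
\phi(z)=\phi(p)+\xi w+2\bar n\eta_0\Re w .
\end{equation}
On \(|\xi|\ge\lambda\), the variable \(\kappa\) is a holomorphic function of \(\xi\).

\begin{definition}
A \emph{source} located at \(z\), of \emph{weight} \(W\) in the given frame, is a function \(E\) such that
\[
|E|\lesssim\exp\bigl(\Re(\phi(p)+\xi w)+|\kappa|+\lambda W\bigr).
\]
For \(K\ge6\), its \emph{\(K\)-height} is \(W+K\Re w\). A \emph{true source} at \((z,t)\in\Rd\) is a function
\[
E=e^{\phi(z)+i\tau\cdot t}a(\kappa,i\tau),
\]
whose \emph{amplitude} \(a(\kappa,\sigma)\) is holomorphic for \(|\kappa|\ge\lambda/2\), \(|\sigma|\le b\lambda\), and satisfies \(|a|\lesssim e^{\gamma|\kappa|}\) with \(\gamma\le\frac12\).
\end{definition}

By~\eqref{eq:phase}, a true source has weight \(|\Re w|\) in every frame. If \(\mu\) is supported within distance \(1/(100d)\) of \(x\), then \(F_\mu\) is a true source at \(x\), with \(b=1\) and \(\gamma=\frac14\). It also follows from~\eqref{eq:phase} that on passing to a frame \((p',n')\), both the weight of a source and its \(\Re w\) change by at most
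\begin{equation}\label{eq:frame}
|n-n'|\,|z-p'|+|\Re\bar n(p'-p)| .
\end{equation}

We need a convention for error terms. Let \(\bar\rho\) be an upper bound for all distances in the \(z\)-plane, weights, and parameters \(K\), \(e\) under consideration. Let \(A\) be a number which is large in terms of \(\bar\rho\). A source is \emph{faint} if its weight is at most \(-cA\), and a function is faint if it is \(\lesssim e^{-cA\lambda}\). Here \(c>0\) may decrease from line to line, but depends only on \(\bar\rho\). By the three circles theorem, \emph{faintness spreads}: if a holomorphic function is \(\lesssim e^{C(\bar\rho)\lambda}\) in the \(\frac12\)-neighborhood of a path of length \(C(\bar\rho)\), and is faint on a disc of radius \(\frac14\) about one end, then it is faint along the path.

A \emph{relation} is a finite family of sources with zero sum. Each of its members is designated as true, \emph{auxiliary}, or faint. All radii \(\rho,\rho'\) below are at least \(10^5\).

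\begin{definition}
Let \(2\le h\le\rho/100\). A relation is \emph{\((\rho,K,h)\)-standard} if:
\begin{itemize}
\item its true sources lie in \(\{|w|\le\rho,\ \Re w\le h\}\);
\item its auxiliary sources lie in \(\{\rho/4\le|w|\le4\rho,\ \Re w\le h+4\}\);
\item its faint sources lie in \(\{|w|\le\rho\}\), and the others have \(K\)-height at most \(5Kh\).
\end{itemize}
\end{definition}

All weights in such a relation are at most \(5K\rho\), and it stays standard if \(K\) is increased.

\subsection{Relations and analytic continuation}

For a source \(E\), put \(\tilde E(\xi)=e^{-\phi(p)}E\) and
\[
\cL E(v)=\cL_KE(v)=\int_{K\lambda}^\infty\tilde E(\xi)\,e^{-(\xi-K\lambda)v}\,d\xi,\qquad\Re(v-w)>1 .
\]

\begin{lemma}\label{lem:transform}
The function \(\cL E\) continues analytically along every path in \(|v-w|>1\). We have
\[
|\cL E(v)|\lesssim\exp\lambda(W+K\Re w+K+1)
\]
if \(|v-w|\ge3\) and \(|\arg(v-w)|\le\pi\) (the \emph{principal branch}), and also if \(|v-w|\ge8\) and \(|\arg(v-w)|\le7\pi/6\). Any two branches differ by an entire function which is \(\lesssim\exp\lambda(W+K|w|+2K|v|+K+1)\).
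\end{lemma}

\begin{proof}
The ray \(\xi=K\lambda+se^{i\theta}\), \(|\theta|\le3\pi/4\), stays in \(|\xi|\ge\lambda\). On it the integrand is
\[
\lesssim\exp\bigl(\lambda(W+K\Re w+K+1)+s-s\Re (e^{i\theta}(v-w))\bigr).
\]
In both listed cases we can choose \(\theta\) with \(\Re (e^{i\theta}(v-w))\ge2\). Further continuation is obtained by following the circle \(|\xi|=K\lambda\) and then a radial ray. Two branches differ by an integer multiple of the integral over this circle.
\end{proof}

\begin{definition}
Consider a family of true sources, and let \(F\) be the sum of those with \(|w|\le\rho\). Assume that the latter lie in \(\Re w\le\rho/100\). The family \emph{extends with parameters \((\rho,K,e)\)} if there is a function \(G(v)\), holomorphic in \(|v|\le\rho/2\) and continuous in \(\tau\), such that \(|G|\lesssim \exp(\lambda e)\) and \(G-\cL_KF\) is faint on \(|v-\rho/4|\le\rho/8\).
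\end{definition}

\begin{lemma}\label{lem:extend}
Consider a relation with no auxiliary sources in \(|w|\le\rho\), whose true sources in this disc satisfy \(\Re w\le\rho/100\).
\begin{enumerate}
\item[(a)] If all non-faint sources lie in \(\Re w\le\rho/100\) and have \(K\)-height at most \(e\), then the true sources extend with parameters \((\rho,K,e+2K)\).
\item[(b)] Let \(D\ge1\). Suppose that all non-faint sources lie in \(|w|\le D\rho\) and have weight at most \(D\rho\). Suppose also that \(\rho/4\) is joined to the circle \(|v|=2D\rho\) by a path of length at most \(100D\rho\) which keeps at distance at least \(10\) from them. Then the true sources extend with parameters \((\rho,6,20D\rho)\).
\end{enumerate}
\end{lemma}

\begin{proof}
The sum of \(\cL E\) over the non-faint sources is minus the sum over the faint ones. So it is faint near a point of the real axis to the right of all sources. Continue it to \(\rho/4\): along the real axis in case (a), and along the real axis, the circle and the given path in case (b). Since faintness spreads, the result is faint near \(\rho/4\). Write it as \(\cL F-G\), with the principal branch of \(\cL F\).

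The function \(-G\) is a sum of branches of the transforms of sources with \(|w|>\rho\), and of differences between branches for the other sources. All these are holomorphic in \(|v|\le\rho/2\), and Lemma~\ref{lem:transform} bounds them as claimed. In case (a) only principal branches occur, because this disc does not meet the cuts \(w+(-\infty,0]\) of the sources with \(|w|>\rho\).
\end{proof}

If there are no faint sources, then \(G=\cL F\) exactly, and no bound \(\bar\rho\) is needed. The converse of Lemma~\ref{lem:extend} removes the parameter \(e\) at the cost of a change in \(K\).

\begin{lemma}\label{lem:standard}
Suppose that a family of true sources extends with parameters \((\rho,K,e)\), \(e\ge 0\), and that those with \(|w|\le\rho\) lie in \(\Re w\le h\), where \(2\le h\le\rho/100\). Then the latter are the true sources of a \((\rho,K',h)\)-standard relation, where \(K'=K+C_0e/\rho\) and \(C_0\) is absolute.
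\end{lemma}

\begin{proof}
Take the Laurent decomposition \(e^{2\rho\xi}\tilde F=F_++F_-\) in \(|\xi|\ge\lambda\), with \(F_+\) entire and \(F_-(\infty)=0\). The left-hand side is \(\lesssim e^{11\rho\lambda}\) where \(|\xi|\le3\lambda\). By Cauchy's formula and the maximum principle, the same bound holds for \(F_+\) in \(|\xi|\le2\lambda\) and for \(F_-\) in \(|\xi|\ge2\lambda\). Put \(\Phi=e^{-2\rho\xi}F_+\). Then \(E_*=F-e^{\phi(p)}\Phi\) is a source at \(w=-2\rho\) of weight \(11\rho\). Its \(K\)-height is negative.

Let \(\Gamma\) be the boundary of \(\{|v|\le4\rho,\ \Re v\le h+4\}\). The function \(e^{-K\lambda v}(\cL F-\cL E_*)\) differs from the P\'olya transform of \(\Phi\) by an entire function. Therefore
\begin{equation}\label{eq:inversion}
\Phi(\xi)=\frac1{2\pi i}\oint_\Gamma(\cL F-\cL E_*)(v)\,e^{(\xi-K\lambda)v}\,dv .
\end{equation}
The true sources have \(K\)-height at most \((K+1)h\). Apply Lemma~\ref{lem:transform} along the upper and the lower half of \(\Gamma\). We get \(|\cL F|+|\cL E_*|\lesssim e^{3Kh\lambda}\) on \(\Gamma\).

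Since faintness spreads, \(G-\cL F\) is faint on the chord \(\Re v=h+4\), \(|v|\le2\rho/5\). So \(|G|\lesssim e^{3Kh\lambda}\) there. The two constants theorem, in the part of the disc \(|v|<2\rho/5\) to the left of the chord, gives
\[
|G(v)|\lesssim\exp\lambda\Bigl(3Kh+\frac{C_0e}\rho(h+4-\Re v)\Bigr),\qquad|v|\le\rho/4,\quad\Re v\le h+4 .
\]
On the part of \(\Gamma\) in \(|v|\le\rho/4\), write \(\cL F-\cL E_*\) as \(G-\cL E_*\) plus a faint function. Move the integral of the first term to the left, onto the circle \(|v|=\rho/4\).

Now cut all the contours into arcs of length at most \(\frac12\). The integral over each arc, multiplied by \(e^{\phi(p)}\), is a source located on that arc. The faint function gives faint sources. The others have \(K'\)-height at most
\[
3Kh+(K'-K)(h+4)+K'/2\le5K'h .
\]
Together with \(E_*\), they are the auxiliary sources of the relation expressed by~\eqref{eq:inversion}.
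\end{proof}

\subsection{Passing to a smaller scale}

Near an almost flat boundary of the configuration we can reduce the radius with almost no increase of \(K\).

\begin{lemma}\label{lem:zoom}
Suppose that a family of true sources extends with parameters \((\rho,K,e)\), and that those with \(|w|\le\rho\) satisfy \(\Re w\le2+\beta|w|^2/\rho\), where \(0\le\beta\le10^{-4}\). Let \(\rho'\le\sqrt\rho\). Then those with \(|w|\le\rho'\) are the true sources of a \((\rho',K',3)\)-standard relation, where
\[
K'=(K+C_0e/\rho)\exp C(\beta+1/\rho').
\]
The conclusion with \(\beta=0\) also holds under the assumption \(\Re w\le3\).
\end{lemma}

\begin{proof}
Choose radii \(\rho=\rho^{(0)}>\dots>\rho^{(s)}=\rho'\) with consecutive ratios between \(5\) and \(25\). Let \(h_j=\max\{3,\,2+\beta(\rho^{(j)})^2/\rho\}\). Lemma~\ref{lem:standard} gives a \((\rho^{(0)},K^{(0)},h_0)\)-standard relation with \(K^{(0)}=K+C_0e/\rho\). Given a \((\rho^{(j)},K^{(j)},h_j)\)-standard relation, Lemma~\ref{lem:extend}(a) gives an extension with parameters \((\rho^{(j+1)},K^{(j)},7K^{(j)}h_j)\). Lemma~\ref{lem:standard} then gives the next standard relation, with \(K^{(j+1)}\le K^{(j)}(1+Ch_j/\rho^{(j)})\). Finally, \(\sum h_j/\rho^{(j)}\le C(\beta+1/\rho')\).
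\end{proof}

At a corner, however blunt, the accumulated loss is erased.

\begin{lemma}\label{lem:corner}
For all \(0<\alpha<1\) and \(D\ge1\) there is \(\epsilon>0\) with the following property. Suppose that a family of true sources extends with parameters \((\rho,6,D\rho)\), and that those with \(|w|\le\rho\) satisfy \(\Re w\le h-\alpha|w|\), where \(h\ge2\). If \(100h\le\rho'\le\epsilon\rho\), then the family extends with parameters \((\rho',6,\rho')\).
\end{lemma}

\begin{proof}
Let \(\Omega=\{\Re v<h+5-\alpha|\Im v|\}\). Points outside \(\Omega\) are at distance more than \(3.5\) from the sources with \(|w|\le\rho\) and from their cuts. Hence on \(\{|v|\le2\rho/5\}\setminus\Omega\) the difference \(G-\cL F\) is faint, and \(|G|\lesssim e^{18h\lambda}\). The sector \(\Omega\) has opening \(\pi-2\arctan\alpha\le\pi/(1+\alpha/2)\). The two constants theorem in this sector gives
\[
|G(v)|\lesssim\exp\lambda\bigl(18h+CD\rho\,(\rho'/\rho)^{1+\alpha/2}\bigr),\qquad|v|\le\rho'/2 .
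\]
For small \(\epsilon\) this is at most \(e^{\lambda\rho'}\). It remains to subtract from \(G\) the principal branches of the transforms of the sources with \(\rho'<|w|\le\rho\).
\end{proof}

\subsection{Localization in the remaining variables}

To localize in \(t\) we use a Gaussian cut-off in the dual variables, a device familiar from Tataru's work on unique continuation~\cite{Tataru}.

\begin{lemma}\label{lem:localize}
Consider a standard relation of radius at most \(\rho\). Let \(0<\theta\le1/\rho\) and \(S\ge4A/\theta\), and let \(J\subset\R^{d-2}\) be a cube. Assume that \(b-2\theta\ge\frac12\) and \(\gamma+\theta\rho\le\frac12\). There is a new relation, with sources at the same locations and with \(b,\gamma\) replaced by \(b-2\theta\), \(\gamma+\theta\rho\), such that:
\begin{enumerate}
\item true sources with \(\dist(t,J)\ge S\) become faint, and the other true sources remain true;
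\item if \(t\in J\) and \(\dist(t,\partial J)\ge S\), the amplitude changes by \(\lesssim e^{|\kappa|/2-A\lambda}\);
\item weights of auxiliary sources increase by at most \(1\), and faint sources remain faint.
\end{enumerate}
\end{lemma}

\begin{proof}
For an interval \([t_1,t_2]\), consider the measure
\[
d\nu(s)=\frac{e^{-ist_1}-e^{-ist_2}}{2\pi is}\exp\Bigl(-\frac{2As^2}{\theta^2\lambda}\Bigr)ds,\qquad|s|\le\theta\lambda .
\]
Its variation is \(\lesssim1\). Let \(g\) be holomorphic in \(|s|\le2\theta\lambda\), and let \(|t-t_j|\ge S\) for \(j=1,2\). Then
\begin{equation}\label{eq:filter}
\Bigl|\int g(s)e^{ist}\,d\nu(s)-g(0)\mathbf 1_{[t_1,t_2]}(t)\Bigr|\lesssim e^{-A\lambda}\sup|g| .
\end{equation}
To see this, indent the contour below \(0\) and treat the two exponentials separately. According to the sign of \(t-t_j\), move the contour up or down to three sides of a rectangle of height \(\theta\lambda/2\). The residues at \(0\) give the main term. On the vertical sides the Gaussian is at most \(e^{-3A\lambda/2}\). On the horizontal side it is at most \(e^{A\lambda/2}\), while \(|e^{is(t-t_j)}|\le e^{-2A\lambda}\).

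Now let \(\nu\) be the product of these measures over the sides of \(J\), and replace every source \(E\) by
\[
e^{\phi(p)}\int(e^{-\phi(p)}E)(\kappa,\tau+s)\,d\nu(s).
\]
The sum is still zero. Replacing \(\tau\) by \(\tau+s\) changes \(\xi\) by at most \(\theta\lambda/100\), which gives the third assertion. The amplitude of a true source becomes \(\int g(s)e^{is\cdot t}d\nu(s)\), where
\[
g(s)=\exp\bigl((\eta_0(\kappa,\sigma+is)-\eta_0(\kappa,\sigma))\,\overline{(z-p)}\bigr)\,a(\kappa,\sigma+is).
\]
Here \(g(0)=a(\kappa,\sigma)\) and \(|g|\lesssim e^{(\gamma+\theta\rho)|\kappa|}\). The first assertion follows from~\eqref{eq:filter} applied in one variable, and the second from~\eqref{eq:filter} applied in each variable in turn.
\end{proof}

\section{A Runge theorem for sparse configurations}\label{sec:sparse}

Fix an integer \(M\) and put \(\Lambda=10^5\). Given numbers \(r_k\), \(T_k\), \(N_k\), \(k\ge1\), define the norms
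\[
|(z,t)|_k=\max\{|z|/r_k,\ |t|/T_k\}.
\]

\begin{definition}
Let \(\cX\) be a finite family of points of \(\Rd\), each assigned a \emph{level} \(k\ge1\). It is \emph{sparse} if for every \(x\in\cX\) of level \(k\):
\begin{enumerate}
\item[(S1)] no point \(x'\) of level \(k\) has \(|x'-x|_k\in(3,\Lambda]\cup(3N_k,\Lambda N_k]\);
\item[(S2)] the \(z\)-coordinates of the points \(x'\) of level \(k\) with \(|x'-x|_k\le3N_k\) lie within distance \(4r_k\) of a union of \(M\) lines.
\end{enumerate}
\end{definition}

Nothing is assumed about the mutual position of points of different levels.

\begin{proposition}\label{prop:sparse}
There are numbers \(N_k\ge10\) such that the following holds whenever each term of the sequence \(r_1,T_1,r_2,T_2,\dots\) is large enough in terms of the preceding ones. Let \(\cX\ne\varnothing\) be sparse. Let \(\mu_x\in C_c^\infty\) be supported within distance \(1/(100d)\) of \(x\in\cX\), and let \(\sum_{x\in\cX}\mu_x\) be null. Then there is a point \(x_1\in\cX\), of some level \(k\), and a subfamily \(\cX'\ni x_1\) such that \(\sum_{x\in\cX'}\mu_x\) is null, and all \(x\in\cX'\) have level at most \(k\) and satisfy \(|x-x_1|_k\le\Lambda\).
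\end{proposition}

The proof occupies the rest of this section.

\subsection{Setting of the induction}

Let \(\delta_0\) be a small absolute constant, and let \(K_*\) be a large absolute constant, to be fixed in Case~3 below. Put
\[
\delta_k=2^{-k}\delta_0,\qquad\alpha_k=\sin\frac{\delta_k}{4M},\qquad K_k=(1+2^{-k})K_* .
\]
The number \(N_k\) will be chosen large in terms of \(\alpha_k\). Let
\[
\rho_k=10^4N_kr_k,\qquad\theta_k=2^{-k-3}/\rho_k\qquad(k\ge1),
\]
and \(\rho_0=10^5/\delta_1\), \(N_0=T_0=A_0=1\). We require that \(r_k\ge10^4\rho_{k-1}^2\); in particular \(\rho_{k-1}\ge10^5/\delta_k\) for all \(k\). Next we take \(A_k\) large in terms of \(\rho_k\) and \(A_{k-1}\), and then
\[
S_k=\max\{4A_k/\theta_k,\ 10N_{k-1}T_{k-1}\},\qquad T_k\ge100\rho_k^2S_k .
\]
At level \(k\) we use Section~\ref{sec:sources} with \(A=A_k\) and \(\bar\rho=C\rho_k\). The number of steps at this level is bounded in terms of \(\rho_k\). So \(A_k\) can indeed be chosen so that all faint sources produced at this level have weight at most \(-A_{k-1}\). Lemma~\ref{lem:localize} is used at most twice at each level, with \(\theta_k\) and \(S_k\), so that always \(b\ge\frac12\) and \(\gamma\le\frac12\).

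Fix \(l\). No geometric choice below depends on it. All true sources will be attached to distinct members of \(\cX\). A true source at \(x\) is \emph{faithful} if its amplitude differs from that of \(F_{\mu_x}\) by \(\lesssim e^{|\kappa|/2-A_k\lambda}\).

A \emph{\(k\)-state} is a frame \((p,n)\) together with a \((\rho_k,K_k,3)\)-standard relation such that:
\begin{itemize}
\item faint sources have weight at most \(-A_k\), and true sources have level at most \(k\);
\item one of the true sources is at a point \(x_0=(p,t_0)\);
\item all true sources with \(|t-t_0|\le10N_kT_k\) are faithful.
\end{itemize}

There is a \(k\)-state when \(k\) is the largest level in \(\cX\). Indeed, take \(n=1\) and a point \(x_0\) with the largest \(\Re z\), and apply Lemmas~\ref{lem:extend}(a) and~\ref{lem:standard} to the relation \(\sum F_{\mu_x}=0\), with \(K=6\). There is no \(0\)-state, since there are no points of level \(0\). So it suffices to show that \emph{a \(k\)-state yields either a \((k-1)\)-state or the conclusion of the proposition}. We now drop the index \(k\) from \(r,T,N,\rho,S,\delta,\alpha\). Two operations will be used several times.

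\paragraph{Selecting a window.}
Let \(I_0\subset\R^{d-2}\) be a cube or a point, and let \(I_i\) be its closed \(3iS\)-neighborhood. Divide the \(z\)-plane into squares of diameter \(1\). The set of squares containing a true source with \(t\in I_i\) increases with \(i\). So it is the same for \(i\) and \(i+1\), for some \(i\le7\rho^2\). Apply Lemma~\ref{lem:localize}, with \(J\) the \(2S\)-neighborhood of \(I_i\). Call the true sources with \(t\in I_i\) \emph{central}. Every remaining true source has \(\dist(t,I_0)\le T/2\), and its \(z\)-coordinate is within distance \(1\) of that of a central source. Faithful sources with \(\dist(t,I_i)\le S\) remain faithful. We only select windows in which all true sources are faithful beforehand.

\paragraph{Descending.}
Suppose that after selecting a window we have a central source \((p',t')\) such that no remaining true source of level \(k\) has \(|z-p'|\le r/2\). Suppose that in some frame \((p',n')\) Lemma~\ref{lem:zoom} applies with an initial radius at least \(r/10^4\) and with \(\rho'=\rho_{k-1}\), and that it gives \(K'\le K_{k-1}\). Then it produces a \((k-1)\)-state. Note that \(K_ke^{C\delta}\le K_{k-1}\) if \(\delta_0\) is small.

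\subsection{The inductive step}

\paragraph{Case 1: no true source of level \(k\) has \(|x-x_0|_k\le1\).}
Select a window with \(I_0=\{t_0\}\). By Lemma~\ref{lem:extend}(a), the true sources extend with parameters \((\rho/5,K_k,CK_k)\). We descend at \(x_0\), in the same frame and with \(\beta=0\).

\medskip
From now on assume that Case 1 does not hold. Select a window with \(I_0=\{|t-t_0|\le5NT\}\). By (S1), the remaining true sources of level \(k\) lie within \(|\cdot|_k\)-distance \(3N\) of one of them, and within distance \(4N\) of \(x_0\). In particular, they satisfy \(|w|\le\rho/2000\).

Move each of their \(w\)-coordinates by at most \(4r\) onto one of the lines given by (S2). The convex hull of the resulting points is a polygon, possibly degenerate, with at most \(2M\) vertices. So the outer normals at some vertex include an arc of length \(\delta/2M\) whose midpoint \(n_1\) satisfies \(|n_1-1|\le\delta\). Let \(x_1=(z_1,t_1)\), with coordinate \(w_1\), be a source of level \(k\) which was moved to this vertex. Then all remaining true sources of level \(k\) satisfy
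\begin{equation}\label{eq:cone}
\Psi_0(w):=\Re\bar n_1(w-w_1)+\alpha|w-w_1|\le16r .
\end{equation}
Put
\[
\Psi(w)=\Psi_0(w)-\frac{10^3\delta}\rho\Bigl(|w|-\frac\rho{1000}\Bigr)_+^2 ,
\]
and let \(w^*\) maximize \(\Psi\) over the remaining true sources of all levels. These sources include \(w=0\) and satisfy \(\Re w\le3\). For such a source with \(|w|\ge\rho/100\) we have \(\Psi(w)-\Psi(0)\le3+2\delta|w|-8\delta|w|<0\). Hence \(|w^*|\le\rho/100\). The function \(\Psi(w)-\Re w\) is \(C\delta\)-Lipschitz in \(|w|\le\rho\), so we also have \(|\Re w^*|\le C\delta\rho\).

\paragraph{Case 2: \(\Psi(w^*)>20r\).}
By~\eqref{eq:cone}, \(w^*\) is at distance at least \(2r\) from the sources of level \(k\). The function \(\Psi\) is a convex function minus a function whose gradient is \((C\delta/\rho)\)-Lipschitz. Maximality therefore gives a unit number \(n_2=1+O(\delta)\) such that all remaining true sources satisfy
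\[
\Re\bar n_2(w-w^*)\le C\delta|w-w^*|^2/\rho .
\]
Take a central source \((p',t')\) whose \(w\)-coordinate is within distance \(1\) of \(w^*\), and pass to the frame \((p',nn_2)\). There the true sources satisfy \(\Re w\le2+C\delta|w|^2/\rho\). By~\eqref{eq:frame}, all non-faint sources have \(\Re w\le C\delta\rho\) and \(K_k\)-height at most \(CK_k\delta\rho\). The auxiliary ones have \(|w|>\rho/5\). Lemma~\ref{lem:extend}(a) gives an extension with parameters \((\rho/5,K_k,CK_k\delta\rho)\). We descend with \(\beta=C\delta\) and \(K'\le K_ke^{C\delta}\).

\medskip
From now on assume that \(\Psi(w^*)\le20r\). Then \(\Psi_0(0)\le20r\), so \(|\Re w_1|\le C\delta\rho+Cr\). Pass to the frame \((z_1,nn_1)\). In it, the true sources with \(|w|\le\rho/2000\) satisfy
\[
\Re w\le20r-\alpha|w| .
\]
By~\eqref{eq:frame}, all non-faint sources have \(\Re w\le C\delta\rho+Cr\) and \(6\)-height at most \(CK_*\rho\). For small \(\delta_0\) and large \(N\), Lemma~\ref{lem:extend}(a) gives an extension with parameters \((\rho/2000,6,CK_*\rho)\). We fix \(N=N_k\) so large that Lemma~\ref{lem:corner} applies with \(\rho'=\Lambda r\). Lemma~\ref{lem:standard} then gives a
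\[
(\Lambda r,\ 6+C_0,\ 20r)\text{-standard relation.}
\]
Its weights are at most \(Cr\), with \(C\) \emph{independent of \(K_*\)}. Its true sources with \(|t-t_1|\le10T\) are faithful, and by (S1) those of level \(k\) among them have \(|x-x_1|_k\le3\).

Let \(\cX'\) consist of the points of its true sources with \(|w|\le40r\) and \(|t-t_1|\le4T\).

\paragraph{Case 3: there is a true source at a point \((z_2,t_2)\notin\cX'\) with \(|w_2|\le10^4r\) and \(|t_2-t_1|\le6T\).}
Select a window with \(I_0=\{t_2\}\). If \(|w_2|\le40r\), then \(|t_2-t_1|>4T\), and no true source of level \(k\) remains. In any case, those that remain have \(|w|\le3r\).

Move a closed disc of radius \(r\) as follows. Its center goes along the real axis from \(10\Lambda r\) to \(\max\{|w_2|,40r\}\). It then goes to \(w_2\), along the circle \(|w|=|w_2|\) if \(|w_2|>40r\), and along a segment otherwise. The disc stays at distance at least \(r\) from the auxiliary sources and from the remaining true sources of level \(k\). Stop it when it first touches a remaining true source, at a point \(z^*\).

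Let \(n'\) be the direction from \(z^*\) to the center of the disc, and let \((p',t')\) be a central source with \(|p'-z^*|\le1\). In the frame \((p',n')\) the true sources satisfy \(\Re w\le2+|w|^2/r\). Lemma~\ref{lem:extend}(b) applies with the radius \(r/10^4\) and an absolute constant \(D\): the required path goes to the center of the disc, retraces its motion, and continues outward. Lemma~\ref{lem:zoom} now applies with \(\beta=10^{-4}\). It gives a value \(K'\) bounded by an absolute constant that does not involve \(K_*\). We take \(K_*\) to be at least this constant, and descend.

\paragraph{Case 4: there is no such source.}
Apply Lemma~\ref{lem:localize} with \(J=\{|t-t_1|\le5T\}\). The remaining true sources with \(|w|\le10^4r\) are exactly those at the points of \(\cX'\), and they are faithful. Put \(\mu'=\sum_{x\in\cX'}\mu_x\) and \(F=F_{\mu'}\). By Lemma~\ref{lem:extend}(a) with \(K=6\), there is a function \(G\), holomorphic in \(|v|\le5000r\), such that \(G-\cL F\) is faint near \(v=2500r\). Faintness spreads to the annulus \(100r\le|v|\le200r\), cut along the negative axis.

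Fix \(\tau\) and let \(\lambda\to\infty\). The function \(\tilde F(\xi)\) does not depend on \(\lambda\), and has exponential type at most \(41r\) near infinity. The function \(B(v)=\int_a^\infty\tilde F(\xi)e^{-\xi v}d\xi\) differs from \(e^{-6\lambda v}\cL F(v)\) by an entire function. On the cut annulus \(e^{-6\lambda v}(G-\cL F)\) is still faint, so it tends to zero. Hence \(B\) is there a uniform limit of functions holomorphic in \(|v|\le200r\). By the maximum principle these functions converge in the whole disc. Thus \(B\) extends to an entire function, and \(F(\cdot,i\tau)=0\) by Lemma~\ref{lem:polya}. This holds for all \(\tau\) and \(l\), so \(\mu'\) is null by~\eqref{eq:unique}. Proposition~\ref{prop:sparse} is proved. \qed

\section{Equivariant Borel liftings}\label{sec:liftings}

\begin{theorem}\label{thm:toast}
If \(P\) is irreducible and not split, then every free Borel action \(\Rd\acts X\) has a \(P\)-toast.
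\end{theorem}

We prove this in the next three subsections.

\subsection{The walls}

Write the coordinates of Lemma~\ref{lem:coordinates} as \((y_1,\dots,y_d)=(\Re z,\Im z,t)\). Let \(M=M(d)\) be the constant specified below, and let \(N_k\) be given by Proposition~\ref{prop:sparse}. We choose \(r_k\), \(T_k\), \(\beta_k\), \(s_k\) in this order, for \(k=1,2,\dots\), respecting the requirements of that proposition. Take \(0<\beta_k\le1/(10N_kT_k)\) so small that the independent forms
\[
\ell_{k,1}=y_1,\qquad\ell_{k,i}=y_1+\beta_ky_i\quad(2\le i\le d)
\]
belong to \(\mathcal N\). Let \(\Pi_k=\{y:\max_i|\ell_{k,i}(y)|\le s_k\}\), with \(s_k\) so large that \(\frac12\Pi_k\) contains the ball \(|y|_k\le10N_k\). Finally, require that \(r_{k+1}\ge k\Lambda^2\diam\Pi_k\).

Let \(\cA_k\) be a net for the norm with unit ball \(\Pi_k\). The \emph{tiles} \((2\Pi_k)\cdot c\), \(c\in\cA_k\), cover \(X\). For \(c\in\cA_{k+2}\), the \emph{grid} of \(c\) is the union of the hyperplanes \(\{\ell_{k,i}\in s_k\Z\}\cdot c\). The \emph{wall} \(W_k\subset X\) is the union of the boundaries of the tiles of \(\cA_k\) and, for every \(c\in\cA_{k+2}\), of the part of the grid of \(c\) inside the tile of \(c\).

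By comparison of volumes, a translate of \(\Pi_j\) meets a number of tiles of \(\cA_j\) that is bounded in terms of \(d\). So in a \(|\cdot|_k\)-ball of radius \(10N_k\), the wall \(W_k\) is covered by at most \(M(d)\) level sets of the forms \(\ell_{k,i}\). By the choice of \(\beta_k\), the projection of this part of \(W_k\) to the \(z\)-plane lies within distance \(1\) of \(M\) lines.

Put \(\dist_k(x,B)=\inf\{|y|_k:y\cdot x\in B\}\). Since \(|y|_k\to0\) for every fixed \(y\), the Borel set
\[
Y=\{x\in X:\liminf_k\dist_k(x,W_k)=0\}
\]
is invariant. It suffices to construct \(P\)-toasts on \(X\setminus Y\) and on \(Y\) separately.

\subsection{Orbits that avoid the walls}

Fix a Borel linear order on \(X\). For \(c\in\cA_{k+2}\), consider the slightly shrunken grid cells
\[
\{y:j_is_k+1\le\ell_{k,i}(y)\le(j_i+1)s_k-1\text{ for all }i\}\cdot c,\qquad j\in\Z^d .
\]
The regions of generation \(k\) are those cells that lie in the tile of \(c\) and meet no tile of a smaller point of \(\cA_{k+2}\). They are pairwise disjoint, and we use their centers as \(\mathcal C_k\). If all regions of generation \(k\) inside a given region of generation \(k+1\) come from the same \(c\), they are its children. Otherwise it has none. Finitely many cells of one grid are independent, by repeated use of Lemma~\ref{lem:hyperplane}.

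Let \(x\in X\setminus Y\). For all large \(k\), the Euclidean ball \(B_k\) of radius \(3\diam\Pi_{k-1}\) about \(x\) misses \(W_k\). Let \(c\) be the least point of \(\cA_{k+2}\) whose tile contains \(x\). Then \(B_{k+2}\) lies in this tile and misses the tiles of smaller points, while \(B_k\) misses the grid of \(c\). So \(x\) lies in a region of generation \(k\) that contains the ball of radius \(\diam\Pi_{k-1}\) about \(x\) and has diameter at most \(\diam\Pi_k\). The same holds for \(k+1\). The region of generation \(k+1\) around \(x\) therefore contains that of generation \(k\) and lies in \(B_{k+2}\). So all regions of generation \(k\) inside it come from \(c\). This verifies Definition~\ref{def:toast}.

\subsection{Orbits that approach the walls}

Here we shift nets by an orbit-invariant vector. This idea is due to Boykin and Jackson~\cite{BJ}; see also~\cite[Appendix~A]{MU}.

Let \(\cA_k'\) and \(\cA_k''\) be nets for the norms \(|\cdot|_k/(10\Lambda)\) and \(|\cdot|_k/(10\Lambda N_k)\). Let \(\Delta_k(z,t)=(r_kz,T_kt)\). For \(x\in Y\), consider the pairs \((a',a'')\) of points of \(\{|z|,|t|\le20\Lambda\}\) for which
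\[
\liminf_k\Bigl[\dist_k(x,W_k)+\dist_k\bigl(x,(\Delta_ka')\cdot\cA_k'\bigr)+\frac{\dist_k\bigl(x,(N_k\Delta_ka'')\cdot\cA_k''\bigr)}{N_k}\Bigr]=0 .
\]
By compactness, such pairs exist. The left-hand side is Borel and invariant in \(x\), and Lipschitz in \((a',a'')\). Hence the lexicographically least such pair is an invariant Borel function of \(x\). Shift the two nets on every orbit accordingly. Let \(Z_k\) consist of the points of the first shifted net that are within \(|\cdot|_k\)-distance \(1\) of \(W_k\), and within distance \(N_k\) of the second shifted net. Then
\begin{equation}\label{eq:deep}
\liminf_k\dist_k(x,Z_k)=0\qquad\text{for all }x\in Y .
\end{equation}
The \emph{box} of \(c\in Z_k\) is the closed \(|\cdot|_k\)-ball of radius \(1\) about \(c\). By the separation of the nets and the description of \(W_k\), a finite family in an orbit is sparse whenever its points of level \(k\) lie within \(|\cdot|_k\)-distance \(\frac32\) of \(Z_k\), for all \(k\).

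Define a graph on the disjoint union of \(Z_1,\dots,Z_k\) by joining \(c\in Z_j\) to \(c'\in Z_i\), \(i\le j\), if their \(|\cdot|_j\)-distance is at most \(\Lambda+3\). Every component has exactly one vertex of its highest level \(j\), and its boxes lie within \(|\cdot|_j\)-distance \(\Lambda+4\) of that vertex. This follows by induction: the boxes of a component formed by the lower levels fill a set of \(|\cdot|_j\)-diameter at most \(1\), while \(Z_j\) is \(10\Lambda\)-separated.

The regions of generation \(k\) are the unions of the boxes of the components, with the highest vertices as \(\mathcal C_k\). They are pairwise disjoint. The children of a region are all regions of the previous generation inside it. The second condition of Definition~\ref{def:toast} follows from~\eqref{eq:deep}.

To check independence, let \(\mu_i\in C_c^\infty\) be supported close to finitely many distinct regions of one generation in an orbit, and let \(\sum\mu_i\) be null. Cut each \(\mu_i\) into pieces \(\mu_x\) of small support. Assign to each piece a box of its region near which it lies, and the level of this box. The points \(x\) form a sparse family. Proposition~\ref{prop:sparse} gives a non-empty subfamily with null sum. By the definition of the graph, all its pieces belong to the same region. Remove them and repeat. In the end, every \(\mu_i\) is written as a sum of null functions. This proves Theorem~\ref{thm:toast}. \qed

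\subsection{Proof of sufficiency in Theorems~\ref{thm:main} and~\ref{thm:systems}}

If no split polynomial divides \(P\), then \(P\) is a non-zero constant times a product of irreducible polynomials that are not split. Apply Theorem~\ref{thm:toast} and Lemma~\ref{lem:gluing} to the factors one after another. This proves \((3)\Rightarrow(2)\) in Theorem~\ref{thm:main}. The implication \((2)\Rightarrow(1)\) is the case \(X=\free(C^\infty)\).

Now let \(\mathbf P\) satisfy the condition of Theorem~\ref{thm:systems}, and let \(I\) be the ideal generated by its \(N\times N\) minors. By Cramer's rule, for every \(P\in I\) there is a polynomial matrix \(\mathbf P'\) with \(\mathbf P\mathbf P'=P\cdot\mathrm{Id}\). By the scalar case, applied to each component, it suffices to find \(P\in I\) with no split divisor.

Write \(I=gI'\), where \(g\) is the greatest common divisor of the minors. If \(1\in I'\), take \(P=g\). Otherwise \(d\ge2\), and \(I'\) contains two coprime non-zero polynomials \(f_1,f_2\). For large \(j\), consider the linear system
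\[
\bigl(c_0(\zeta_1^2+\dots+\zeta_d^2)^j+c_1\zeta_1+\dots+c_d\zeta_d+c_{d+1}\bigr)f_1+c_{d+2}f_2 .
\]
It has no fixed component, and the rational map it defines has an image of dimension \(d\ge2\). By Bertini's theorem~\cite[Thm.~6.3]{Jou}, a generic member \(f\) has an irreducible zero set, so it is a power of an irreducible polynomial. Its principal part is divisible by \(\sum\zeta_i^2\), so this polynomial is not split. Take \(P=gf\). \qed

\section{Lack of equivariant inverses}\label{sec:lack}

Let \(R\) be a split polynomial of degree \(m\). After multiplying by a constant,
\[
R(-\partial)=\prod_{j=1}^m(a_j\cdot\partial)-R'(\partial),\qquad\deg R'<m,\quad a_j\in\Rd\setminus\{0\}.
\]
Fix \(s>1\) with \(s(m-1)<m\). Let \(\cG\) be the class of compactly supported functions with \(|\partial^\alpha g|\le C_g^{|\alpha|+1}|\alpha|!^s\). It contains cut-off functions and partitions of unity~\cite[Sec.~1.4]{H1}. In this section constants may depend on \(R\).

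\subsection{Moving supports}

A \emph{chamber} is a sign vector \(\epsilon_j=\operatorname{sign}(\omega\cdot a_j)\), where \(\omega\in\Rd\) is orthogonal to no \(a_j\). For a large constant \(D\), put
\[
\Sigma_\epsilon=\Bigl\{\sum t_j\epsilon_ja_j:\ t_j\ge0,\ 1\le\sum t_j\le D\Bigr\}.
\]
The next lemma is a form of the classical solvability of weakly hyperbolic equations in Gevrey classes; cf.~\cite[Sec.~12.7]{H2}.

\begin{lemma}\label{lem:push}
For every chamber \(\epsilon\) and every \(g\in\cG\) there is \(w\in\cG\), supported within a distance of \(\supp g\) that is independent of \(g\), such that \(g-R(-\partial)w\) is supported in \(\supp g+\Sigma_\epsilon\).
\end{lemma}

\begin{proof}
Scale \(\omega\) so that \(0<\epsilon_j\,\omega\cdot a_j\le1\). By a partition of unity and a translation, we may assume that \(|\omega\cdot y|\le1\) on \(\supp g\). Let
\[
I_jf(y)=\epsilon_j\int_0^\infty f(y-t\epsilon_ja_j)\,dt,\qquad I=I_1\cdots I_m,\qquad w_0=\sum_{k\ge0}I^{k+1}R'(\partial)^kg .
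\]
The operator \(I^{k+1}\) is convolution with a measure whose variation on a fixed bounded set is at most \(C^{k+1}/(m(k+1))!\). Also,
\[
|\partial^\alpha R'(\partial)^kg|\le C^{k+|\alpha|+1}((m-1)k)!^s\,|\alpha|!^s .
\]
So the series converges locally in the Gevrey class of order \(s\), and \(R(-\partial)w_0=g\). The support of \(w_0\) lies in \(\supp g\) plus the cone spanned by the vectors \(\epsilon_ja_j\). To obtain \(w\), multiply \(w_0\) by a Gevrey function of \(\omega\cdot y\) that equals \(1\) for \(\omega\cdot y\le2\) and \(0\) for \(\omega\cdot y\ge3\).
\end{proof}

\begin{lemma}\label{lem:game}
Let \(U_1\subset U_2\subset\cdots\) be open subsets of \(\Rd\). Assume that for each \(\varrho\) there is \(\ell_\varrho\) such that every segment of length \(\ell_\varrho\) parallel to some \(a_j\) contains the center of a closed ball of radius \(\varrho\) lying in \(U_\varrho\). Then there are \(\varrho\) and \(D'\) with the following property. For every \(g\in\cG\) there is \(w\in\cG\), supported within distance \(D'\) of \(\supp g\), such that \(g-R(-\partial)w\) is supported in \(U_\varrho\).
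\end{lemma}

\begin{proof}
Consider the following game. At each move we name a chamber \(\epsilon\). The opponent then chooses coefficients \(t_j\) as in the definition of \(\Sigma_\epsilon\), and shifts a token by \(\sum t_j\epsilon_ja_j\). Let \(L\) be a subspace spanned by some of the \(a_j\). We prove the following by induction on \(\dim L\).

\smallskip\noindent
\emph{There are \(\varrho\), \(i\) and \(\gamma>0\) with this property. Let \(\omega\) be orthogonal to \(L\) and to no \(a_j\notin L\). From any starting point, using only chambers with \(\epsilon_j=\operatorname{sign}(\omega\cdot a_j)\) for \(a_j\notin L\), we can ensure within \(i\) moves that either the token visits \(U_\varrho\), or the coefficients chosen for the vectors \(a_j\notin L\) add up to at least \(\gamma\).}
\smallskip

For \(L=\{0\}\), one move suffices. Let \(L\ne\{0\}\). For a unit vector \(\nu_0\in L\), let \(L'\subsetneq L\) be the span of those \(a_j\in L\) that are orthogonal to \(\nu_0\), and let \(\varrho',i',\gamma'\) be its constants. A \emph{round} consists in playing the strategy for \(L'\) with the vector \(\omega+t\nu_0\), where \(t>0\) is small. This uses only permitted chambers.

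Let \(\varrho\ge\varrho'\), and suppose that our goal for \(L\) has not been reached by the end of the round. Then during the round the coefficients of the vectors \(a_j\in L\setminus L'\) add up to at least \(\gamma'-\gamma\), and those of the vectors \(a_j\notin L\) to less than \(\gamma\). So the displacement \(y\) of the token satisfies
\[
|y|\le Ci',\qquad\nu_0\cdot y\ge c_0(\gamma'-\gamma)-C\gamma,\qquad c_0=\min_{a_j\in L\setminus L'}|\nu_0\cdot a_j|>0 .
\]
For small \(\gamma\), it follows that \(\nu\cdot y\) is bounded below by a positive constant for all \(\nu\) in a neighborhood of \(\nu_0\). Finitely many such neighborhoods cover the unit sphere of \(L\). We obtain \(\gamma,c_1,C_1>0\) such that, for every unit \(\nu\in L\) and all large \(\varrho\), some round either reaches our goal or has \(|y|\le C_1\) and \(\nu\cdot y\ge c_1\).

If the token starts at \(x\), choose \(x^*\in x+L\) with \(|x^*-x|\le\ell_\varrho\) and \(\overline B(x^*,\varrho)\subset U_\varrho\). Let \(u\) be the orthogonal projection to \(L\) of the vector from the token to \(x^*\). Until the goal is reached, the component orthogonal to \(L\) has length at most \(C\gamma\le1\), so \(|u|\ge\varrho-1\). A round with \(\nu=u/|u|\) decreases \(|u|^2\) by at least \(2c_1(\varrho-1)-C_1^2\), which exceeds \(1\) for large \(\varrho\). So the goal is reached within \(\ell_\varrho^2\) rounds. This completes the induction.

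Take \(L\) to be the span of all the \(a_j\). We conclude that the token can be forced into \(U_\varrho\) within \(i\) moves. In other words, the open sets
\[
U^{(0)}=U_\varrho,\qquad U^{(j+1)}=U^{(j)}\cup\bigcup_\epsilon\{x:x+\Sigma_\epsilon\subset U^{(j)}\}
\]
satisfy \(U^{(i)}=\Rd\). A partition of unity and Lemma~\ref{lem:push} move a support from \(U^{(j+1)}\) to \(U^{(j)}\). We do this \(i\) times.
\end{proof}

\subsection{Proof of necessity in Theorems~\ref{thm:main} and~\ref{thm:systems}}

It is enough to treat matrices. Suppose that a split polynomial \(R\) divides all \(N\times N\) minors of \(\mathbf P\), and that \(\psi\) is a Borel equivariant right inverse. Non-constant factors of a split polynomial are split, so we may take \(R\) irreducible. The rows of \(\mathbf P\) are dependent over the field of fractions of \(\C[\zeta]/(R)\). So there are polynomial row vectors \(\mathbf b,\mathbf b'\) with \(\mathbf b\mathbf P=R\mathbf b'\), and a point \(\zeta\) with \(R(\zeta)=0\) and \(\mathbf b(\zeta)\ne0\).

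\paragraph{The right-hand side.}
Let \(\Rd\) act on \(X=\R^{d+1}/\Z^{d+1}\) by \(y\cdot x=x+\Theta y\). For a generic matrix \(\Theta\) the action is free, and the flow in each direction \(a_j\) is minimal. Take \(\mathbf e\notin\Theta\Rd\). By freeness and compactness, for every ball \(B\subset\Rd\) the map \((y,\tau)\mapsto y\cdot(\tau\mathbf e)\) is an open embedding of \(B\times(-\tau_B,\tau_B)\), for some \(\tau_B>0\). Let \(\tau_0\) correspond to \(B(0,3)\).

Let \(g_0\) be smooth, positive in the open unit ball and zero outside it. Put \(g(y)=g_0(y)e^{\zeta\cdot y}\,\mathbf b(\zeta)^*\), where the star denotes the conjugate transpose. Define \(\Phi:X\to\C^N\) by
\[
\Phi(y\cdot(\tau\mathbf e))=g(y)/\tau\qquad(|y|<1,\ 0<\tau<\tau_0),
\]
and by zero elsewhere. Let \(f_x(y)=\Phi(y\cdot x)\). Every \(f_x\) is a non-empty sum of disjointly supported translates of \(g\), with pairwise distinct positive coefficients. So \(f_x\) is smooth and has no periods. Therefore \(u_x=\psi(f_x)\) is defined, and it is Borel and equivariant in \(x\).

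\paragraph{A test function.}
We use minimality together with Baire category, in the spirit of~\cite{GJKS}. For each integer \(j\ge1\), the Borel function \(x\mapsto\max_{|y|\le j+1}|u_x(y)|\) is bounded on a comeager subset of some non-empty open set \(O_j\subset X\). Let \(U_\varrho\) be the union of the open balls \(B(y,j+1)\) over all \(j\le\varrho\) and all \(y\) with \(y\cdot0\in O_j\). By the minimality of the flows in the directions \(a_1,\dots,a_m\), these sets satisfy the assumption of Lemma~\ref{lem:game}. Let \(\varrho\) and \(D'\) be given by that lemma.

Take \(\chi\in\cG\) equal to \(1\) on \(B(0,D'+3)\). The function \(R(-\partial)(\chi e^{-\zeta\cdot y})\) vanishes in this ball. Apply Lemma~\ref{lem:game} to it, and put \(v=\chi e^{-\zeta\cdot y}-w\). Then \(v\in C_c^\infty\), we have \(v=e^{-\zeta\cdot y}\) on \(B(0,2)\), and \(R(-\partial)v\) is supported in \(U_\varrho\). Integration by parts gives
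\begin{equation}\label{eq:pairing}
\int\bigl(\mathbf b(-\partial)v\bigr)f_x=\int\bigl(\mathbf b'(-\partial)R(-\partial)v\bigr)u_x .
\end{equation}

\paragraph{The contradiction.}
The support of \(R(-\partial)v\) is covered by finitely many of the balls \(B(y,j+1)\) that form \(U_\varrho\). For a comeager set of \(x\) in a neighborhood of \(0\), each of the corresponding points \(y\cdot x\) lies in the chosen comeager subset of \(O_j\). So the right-hand side of~\eqref{eq:pairing} is bounded on a comeager subset of this neighborhood.

On the other hand, let \(x=y_0\cdot(\tau\mathbf e)\) with \(|y_0|\) and \(\tau>0\) small. One of the terms of \(f_x\) is \(g(\cdot+y_0)/\tau\). By the embedding property for a large ball, the other terms that meet \(\supp v\) have uniformly bounded coefficients, and their number is bounded. So the left-hand side of~\eqref{eq:pairing} equals
\[
\tau^{-1}e^{\zeta\cdot y_0}|\mathbf b(\zeta)|^2\int g_0+O(1).
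\]
It is thus arbitrarily large on non-empty open sets arbitrarily close to \(0\). This contradiction completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:systems}. \qed

\end{document}
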